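\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Fano Fourfolds with the Betti Numbers of $\bP^4$]
{A Uniqueness Theorem for Fano Fourfolds with the Betti Numbers of $\bP^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

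\begin{abstract}
We prove that a smooth complex Fano fourfold with the Betti numbers of $\bP^4$ is isomorphic to $\bP^4$. This excludes the hypothetical Fano fourfold of degree $225$ left open by Wilson. As an application, a compact K\"ahler fourfold with the Betti numbers of $\bP^4$ either is $\bP^4$ or has ample canonical bundle.
\end{abstract}

\maketitle

\section*{Introduction}

This article determines the Fano fourfolds that have the Betti numbers of projective space. In dimension two the only such Fano manifold is $\bP^2$. In dimension three there are four families: $\bP^3$, the quadric, $V_5$ and $V_{22}$. In dimension four the starting point is the following result of Wilson \cite{Wi} and Yeung \cite{Ye}; see also \cite[Section~2]{GKMS}.

\begin{thm} \label{wilson}
Let $X$ be a smooth projective fourfold with the Betti numbers of $\bP^4$. Then $X$ is $\bP^4$, or $X$ is a ball quotient, or
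$$(c_1^4,\ c_1^2c_2,\ c_2^2,\ c_1c_3,\ c_4) = (225,\ 150,\ 100,\ 50,\ 5).$$
\end{thm}

Ball quotients do occur \cite{PY}. Varieties of the third kind are called \emph{Wilson's fourfolds} in \cite{GKMS}, where their existence is recorded as unknown. Numerically, either $K_X$ or $-K_X$ could be ample.

Such a fourfold cannot have the integral cohomology ring of $\bP^4$ (Fujita \cite{Fuj}, Libgober and Wood \cite{LW}), and it cannot have a full exceptional collection (Galkin, Katzarkov, Mellit and Shinder \cite{GKMS}). A Fano example would have index one and $h^0(-K_X) = 51$. This is well inside the range allowed by Hwang \cite{Hw}, who showed that a Fano fourfold of Picard number one has $c_1^4 \le 625$, and has $h^0(-K_X) \le 121$ if its index is one. Our main theorem settles the Fano case with no further hypothesis.

\begin{thm} \label{intro_main}
A smooth complex Fano fourfold with the Betti numbers of $\bP^4$ is isomorphic to $\bP^4$. Equivalently, no Wilson's fourfold is Fano.
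\end{thm}

The proof uses rational curves, so it says nothing about Wilson's fourfolds with ample canonical bundle.

On a counterexample, the single divisor $H = -K_X$ generates the rational cohomology, while $H^2$ is divisible by $15$ in the integral cohomology. The first fact makes the characteristic numbers of families of rational curves computable. The second forces every surface to have large degree. We combine them according to the least degree $d$ of a free rational curve, which is $2$, $3$, $4$ or $5$. The case $d=5$ is immediate.

When $d=2$, a parity argument shows that the conics meeting a general conic sweep out a cycle of degree at least $60$. We find a pencil in $|H|$ which is singular along this cycle, and B\'ezout's theorem gives $225 \ge 4 \cdot 60$. When $d=3$, the tangent directions at a general point form a space curve of degree at least $10$, which leaves room for only $46$ sections of $H$. When $d=4$, the expected number of singular curves through a general point is negative. Hence there are infinitely many, and they force $H^4 < 225$.

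The use of free curves to bound orders of vanishing goes back to Nadel \cite{Na}, and we follow Hwang \cite{Hw} in combining it with minimal rational tangents. The case $d=4$ also falls under Miyaoka's characterization of quadrics \cite{Mi}. However, Dedieu and H\"oring \cite{DH} report a gap in its proof, and their own theorem needs a hypothesis on all rational curves. We use neither result.

Section 1 collects the numerical data and the facts about rational curves that we need. Section 2 contains the restrictions on surfaces and foliations, together with a bound for $H^4$. Theorem \ref{intro_main} is proved in Section 3 and applied in Section 4. The appendix rederives the Chern numbers in the Fano case.


\section{Rational Curves on Fano Fourfolds}

We work over $\bC$. In Sections 1--3, $X$ denotes a smooth Fano fourfold which has the Betti numbers of $\bP^4$ and is not isomorphic to $\bP^4$. Like every Fano manifold, it is simply connected and has no nonzero holomorphic $1$-forms.

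Put $H = -K_X$. All degrees are taken with respect to $H$. Curves and surfaces in $X$ are reduced and irreducible. A \emph{conic}, \emph{cubic} or \emph{quartic} in $X$ is a rational curve of degree $2$, $3$ or $4$. It may be singular, since $H$ is not known to be very ample.

\subsection{Numerical invariants}

The following form of the Fano case of Theorem \ref{wilson} is proved in the appendix.

\begin{prop} \label{numerics}
\begin{enumerate}
\item $H^4 = 225$ and $\Pic X = H^2(X,\bZ) = \bZ H$. In particular, every member of $|H|$ is a prime divisor.
\item $H^2 = 15g$, where $g$ generates $H^4(X,\bZ)$ modulo torsion. In particular, the degree of every surface in $X$ is a positive multiple of $15$.
\item In rational cohomology, $c_2 = \frac23 H^2$, $c_3 = \frac29 H^3$ and $\ch_2(T_X) = -\frac16 H^2$.
\item $h^0(X,H) = 51$.
\end{enumerate}
\end{prop}

By (1), two independent sections $s, s'$ of $H$ have no common component. Their intersection cycle has degree $225$, so for distinct surfaces $S_i$ we have
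\begin{equation} \label{bezout}
\sum_i (\mult_{S_i} s)(\mult_{S_i} s') \deg S_i \le 225.
\end{equation}

\subsection{Minimal rational curves}

A rational curve with normalization $f: \bP^1 \to X$ is \emph{free} if $f^*T_X$ is globally generated. Let $d$ be the least degree of a free curve. Then $2 \le d \le 5$. Fix an irreducible component $\sK$ of the normalized space of rational curves which contains a free curve of degree $d$. It has dimension $d+1$. Let $\sK_x$ be the fiber over $x \in X$ of its universal family.

\begin{thm} \label{vmrt}
Let $x \in X$ be general.
\begin{enumerate}
\item Every rational curve of degree at most $5$ through $x$ is free, and $\sK_x$ is smooth and projective of pure dimension $d-2$. A general member of $\sK$ avoids any given closed set of codimension two.
\item The tangent direction at $x$ defines a finite morphism $\tau: \sK_x \to \bP(T_xX)$. Only finitely many members of $\sK$ are singular at $x$.
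\item The morphism $\tau$ is birational onto its image $\sC_x$.
\item For a general member of $\sK_x$ we have $f^*T_X = \sO(2) \oplus \sO(1)^{d-2} \oplus \sO^{5-d}$. The fiber at $x$ of the positive part is the affine tangent space of $\sC_x$ at the corresponding point.
\end{enumerate}
\end{thm}

For (1) see \cite[II.3, IV.2]{Ko}. Part (2) is due to Kebekus \cite[Theorems 3.3, 3.4]{Ke}, and (3) to Hwang and Mok \cite[Theorem 1]{HM2}. For (4) see \cite[Section~3]{HM2}.

Let $B$ be a component of $\sK_x$. It carries a $\bP^1$-bundle $\pi: U \to B$, a morphism $f: U \to X$, and a section $\sigma$ with $f(\sigma) = x$. The conormal bundle of $\sigma$ is $L = \tau^*\sO(1)$, and we also write $L$ for its pullback to $U$. Put
$$e = \int_B L^{d-2} = \deg \tau(B), \qquad \xi = \sigma + L.$$
The class $\xi$ is trivial on $\sigma$. Restricting to $\sigma$ and to a fiber gives
\begin{equation} \label{bundle}
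f^*H = d\xi, \qquad c_1(T_\pi) = 2\xi - L, \qquad \xi^2 = \xi L, \qquad \int_U f^*H^{d-1} = d^{d-1}e.
\end{equation}

\subsection{Multiplicities}

The first lemma is standard; compare \cite{Na, Hw}.

\begin{lem} \label{mult}
Let $C$ be a free rational curve, let $0 \ne s \in H^0(X,mH)$, and let $u$ be the multiplicity of $s$ at a general point of $C$. Then
$$\sum_{z \in C} (\mult_z C)(\mult_z s - u) \le m \deg C.$$
\end{lem}
\begin{proof}
Let $f$ be the normalization of $C$. The derivatives of $s$ of order $u$ define a nonzero section of $f^*(\Sym^u \Omega_X \otimes \sO(mH))$. This bundle is a sum of line bundles of degree at most $m \deg C$, so the section has at most $m \deg C$ zeros. Each of these derivatives vanishes at $z$ to order at least $\mult_z s - u$. Hence the points over $z$ account for at least $(\mult_z C)(\mult_z s - u)$ zeros.
\end{proof}

The \emph{initial form} of a function at a point is the lowest nonzero term of its Taylor series. If the function has multiplicity at least $u$ along a subvariety through the point, then its initial form has multiplicity at least $u$ along the tangent cone of that subvariety. For a double point we need a little more.

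\begin{lem} \label{double}
Let $Y \subset (\bC^n,0)$ be a reduced curve germ of multiplicity two, and let $u \ge 1$ and $k \ge 2u$. The initial forms of degree $k$ of functions with multiplicity at least $u$ along each branch of $Y$ lie in a subspace of codimension $2\binom{u+n-2}{n-1}$ of the space of forms of degree $k$.
\end{lem}
\begin{proof}
A double point is planar, so in suitable coordinates $Y$ is given by $h(y_1,y_2) = y_3 = \dots = y_n = 0$. The initial form $q$ of $h$ is quadratic. Expand the function in $y_3, \dots, y_n$. The coefficient of a monomial of degree $j < u$ has multiplicity at least $u-j$ along each branch, so it is divisible by $h^{u-j}$. In the initial form, the same coefficient is therefore divisible by $q^{u-j}$. This imposes $2(u-j)$ conditions. Now sum over the monomials.
\end{proof}


\section{Surfaces, Foliations and Volumes}

\begin{lem} \label{surfaces}
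\begin{enumerate}
\item A surface $S \subset X$ contains at most one conic through a very general point of $S$.
\item If a surface $S \subset X$ is swept out by an irreducible one-parameter family of cubics, then only one of these cubics passes through a general point of $S$.
\item If $C$ is a free quartic and $z \in C$ is any point, then the deformations of $C$ through $z$ sweep out a divisor.
\end{enumerate}
\end{lem}
\begin{proof}
We work on a resolution of $S$, where $H$ is nef and $H^2 \ge 15$. Strict transforms of curves through a very general point are nef.

In (1), two conics would give $(C_1 + C_2)^2 \ge 2$, and the Hodge index theorem would give $H^2 \le 4^2/2 = 8$. In (2), two cubics would give $C^2 \ge 1$ and $H^2 \le 9$.

In (3), the deformations fixing a point of $\bP^1$ over $z$ form a two-dimensional family. Suppose they sweep out only a surface $S$. Choose the resolution so that the preimage of $z$ is a curve. The strict transform $\tilde C$ of a general member meets this preimage, so it meets a curve of degree zero. Since the family has dimension two, $\tilde C^2 \ge 1$ and $-K \cdot \tilde C \ge 3$. The inequality $H^2\, \tilde C^2 \le 16$ gives $H^2 = 15$ and $\tilde C^2 = 1$.

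By adjunction $\tilde C$ is smooth, so $|\tilde C|$ defines a birational morphism to $\bP^2$. Write $H = 4\tilde C - \sum m_iE_i$, where the $E_i$ are the total transforms of the exceptional curves. Then $m_i \ge 0$ and $\sum m_i^2 = 1$, so we may assume $H = 4\tilde C - E_1$. A curve meeting $\tilde C$ is the strict transform of a plane curve of some degree $n \ge 1$. Its $H$-degree is at least $3n > 0$, a contradiction.
\end{proof}

\begin{lem} \label{foliation}
No algebraic foliation of codimension one on $X$ is tangent to a general member of $\sK$.
\end{lem}
\begin{proof}
Such a foliation is defined by a section of $\Omega_X(kH)$ whose zero set has codimension at least two. Since $H$ is effective and $H^0(\Omega_X) = 0$, we have $k \ge 1$. A general member of $\sK$ avoids the zero set. The Bott connection is then a holomorphic connection on the pullback of the normal bundle $\sO(kH)$ to $\bP^1$. Hence $kd = 0$, which is absurd.
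\end{proof}

Fix any point $z \in X$. Let $G_m^k$ be the vector space of degree $k$ Taylor terms at $z$ of the sections of $mH$ that vanish there to order at least $k$. Then $h^0(mH) = \sum_k \dim G_m^k$.

\begin{lem} \label{volume}
Let $D \in |\delta H|$ be a prime divisor swept out by free quartics through $z$, and put $\mu = \mult_z D$. Suppose that, for a continuous function $\varphi$,
$$\dim G_m^k \le \varphi(k/m)\, \frac{m^3}{6} + O(m^2)$$
uniformly for $0 \le k \le 4m$. Then either
$$H^4 \le 4\int_0^4 \varphi, \qquad \text{or} \qquad \mu = 4\delta + 1 \ \text{ and } \ H^4 \le 4\int_0^4 \varphi + \frac{\varphi(4)}{\delta}.$$
\end{lem}
\begin{proof}
Let $s_D$ be the equation of $D$. By Lemma \ref{mult}, a section of $mH$ of order $4m+u$ at $z$, with $u > 0$, is divisible by $s_D^u$. Applied to $s_D$ itself, this gives $\mu \le 4\delta + 1$.

Suppose $\mu \le 4\delta$. Dividing a section of $mH$ of order greater than $4m$ by $s_D$ gives a section of $(m-\delta)H$ of order greater than $4(m-\delta)$. By descent, $G_m^k = 0$ for $k > 4m$. Summing over $k \le 4m$ and comparing with $h^0(mH) \sim H^4m^4/24$ gives the first alternative.

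Suppose $\mu = 4\delta+1$. Division by $s_D^u$ embeds $G_m^{4m+u}$ in $G_{m-u\delta}^{4(m-u\delta)}$. The terms with $k > 4m$ therefore contribute at most
$$\sum_{1 \le u \le m/\delta} \varphi(4)\frac{(m-u\delta)^3}{6} + O(m^3) = \frac{\varphi(4)}{\delta}\,\frac{m^4}{24} + O(m^3).$$
This gives the second alternative.
\end{proof}


\section{Uniqueness}

Theorem \ref{intro_main} is equivalent to the following statement.

\begin{thm} \label{main}
The fourfold $X$ does not exist.
\end{thm}
\begin{proof}
If $d=5$, then $\tau(B) = \bP^3$ and $e=1$. By (\ref{bundle}), $625 = 225 \deg f$, which is impossible. The values $d = 2, 3, 4$ are excluded by Propositions \ref{conics}, \ref{cubics} and \ref{quartics} below.
\end{proof}

\subsection{Conics}

Assume $d=2$. A free conic is immersed, with trivial normal bundle. Consider the irreducible component of the stack $\Mbar_{0,1}(X,2)$ of stable maps whose general point is a pointed member of $\sK$, and let $M$ be its normalization. The evaluation map $\ev: M \to X$ is generically finite, say of degree $N$, and it is \'etale at every pointed free conic. Forgetting the marked point and stabilizing gives a family of unpointed stable maps
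$$\pi: \sS \to M, \qquad f: \sS \to X.$$

Let $C$ be a general member of $\sK$. It avoids the points over which $\ev$ has infinite fibers, and it is not contained in the branch locus. Thus every component of $\ev^{-1}(C)$ dominates $C$ and has multiplicity one. One component consists of the points marked on $C$ itself. Let $C'$ be the union of the others. The conics meeting $C$ sweep out the cycle
\begin{equation} \label{cycle}
f_*[\pi^{-1}(C')] = \sum_i \epsilon_i S_i,
\end{equation}
where the $S_i$ are distinct surfaces and $\epsilon_i \ge 1$.

\begin{lem} \label{sixty}
We have $N \ge 3$ and $\sum_i \epsilon_i \deg S_i \ge 60$.
\end{lem}
\begin{proof}
For a divisor class $Z$ on $M$, define $\langle Z \rangle \in \bQ$ by $\ev_* Z = \langle Z \rangle H$. Put $A = \pi_*f^*H^2$ and $\alpha = \langle A \rangle$. The family $\sS$ is constant over the component of $\ev^{-1}(C)$ that we removed, so
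$$\sum_i \epsilon_i \deg S_i = A \cdot \ev^*[C] = 2\alpha.$$
The same computation with a general complete intersection curve in place of $C$ shows that $\alpha > 0$.

Choose $\ell \in H^6(X,\bZ)$ with $H \cdot \ell = 1$. The stack $\sS$ is generically a scheme, so $\Theta = (\ev \circ \pi, f)_*[\sS]$ is an integral cycle on $X \times X$. Hence
$$\alpha = \int_\Theta \ell \times H^2 = 15 \int_\Theta \ell \times g \in 15\bZ.$$
For the degree bound it is therefore enough to show that $\alpha \ne 15$.

Let $\nu: X' \to X$ be the normalization of $X$ in the function field of $M$. Write $\beta H$ for the class of the pushforward of its ramification divisor. This is the divisor of the discriminant, a section of $(\det \nu_*\sO_{X'})^{-2}$, so $\beta$ is even. Since $\alpha > 0$, the curve $C'$ is nonempty and $N \ge 2$. As $X$ is simply connected, purity of the branch locus gives $\beta \ge 2$. In particular $C$ meets the branch divisor. Over an intersection point there is a ramified point, and also an unramified point coming from $C$. Hence $N \ge 3$.

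Let $\omega$ be the relative dualizing sheaf of $\pi$, and let $\Delta \ge 0$ be the boundary divisor on $M$, pulled back from the stack $\mathfrak M_0$ of prestable curves. The class $f^*H + \omega$ has degree zero on every component of every fiber. So it equals $\pi^*\lambda$ for a line bundle $\lambda$ on $M$. Since $\pi_*\omega = -2$ and $\pi_*\omega^2 = -\Delta$, we obtain
\begin{equation} \label{lambda}
A = 4\lambda - \Delta, \qquad \pi_*(f^*H \cdot \omega) = \Delta - 2\lambda.
\end{equation}
A genus zero stable map of degree two has at most two automorphisms. Thus $2\lambda$ descends to the coarse space, and $4\langle \lambda \rangle$ is an even integer.

Next we compute the virtual canonical class, as in \cite{dJS}. The canonical class of $\mathfrak M_0$ is $-2\Delta$. By Grothendieck--Riemann--Roch,
$$c_1(R\pi_*f^*T_X) = \pi_*f^*\ch_2(T_X) - \tfrac12 \pi_*(f^*H \cdot \omega) = -\tfrac16 A + \lambda - \tfrac12\Delta.$$
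The stack $\Mbar_{0,1}(X,2)$ is the universal curve over $\Mbar_{0,0}(X,2)$, and its relative dualizing class pulls back to $\lambda - \ev^*H$. So its virtual canonical class pulls back to
$$K^{vir} = -2\Delta - c_1(R\pi_*f^*T_X) + \lambda - \ev^*H = \ev^*K_X + \tfrac16 A - \tfrac32 \Delta.$$

We claim that a regular $4$-form on an open subset of the smooth locus of $M$ is regular as a section of $K^{vir}$. \'Etale locally, $\Mbar_{0,1}(X,2)$ and its obstruction theory are given by $r$ equations $F_1, \dots, F_r$ on a smooth affine variety of dimension $r+4$ with a volume form $\Omega$. Our component is generically a transverse intersection. Along it, $K^{vir}$ is generated by the residue of $\Omega/(F_1 \cdots F_r)$. Add to each $F_i$ a general element of the square of the ideal of our component. This leaves the residue unchanged, and by Bertini's theorem the new zero scheme $Y$ is a complete intersection of dimension four. The residue generates $\omega_Y$. The trace map of the finite morphism from the chart of $M$ to $Y$ now proves the claim.

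Pulling back $4$-forms from $X$ thus gives a section of $K^{vir} - \ev^*K_X$ which vanishes at least on the ramification divisor. Pushing forward, we get
\begin{equation} \label{branch}
\tfrac16 \alpha - \tfrac32 \langle \Delta \rangle \ge \beta \ge 2.
\end{equation}
Suppose $\alpha = 15$. By (\ref{lambda}), the nonnegative number $\langle \Delta \rangle = 4\langle \lambda \rangle - 15$ is an odd integer. The left side of (\ref{branch}) is then at most $\frac52 - \frac32 = 1$, a contradiction.
\end{proof}

Write the normal bundle of $C$ on $\bP^1$ as $V \otimes \sO$, where $V = T_{[C]}\sK$ has dimension three. Since $\dim \sK = 3$, no member of $\sK$ is singular at a general point of $X$. So there are $N$ distinct members through a general point, and their tangent directions are distinct by Theorem \ref{vmrt}(3). At a general point of $C$, the other $N-1$ conics therefore determine points of $\bP(V)$. Let $\Gamma \subset \bP(V)$ be the closure of the set of all these points.

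\begin{lem} \label{gamma}
The set $\Gamma$ is a plane curve, possibly reducible, of degree at least two.
\end{lem}
\begin{proof}
Near a general point of $X$, choose holomorphic vector fields $v_1, \dots, v_N$ tangent to the $N$ conics. For $i \ne j$, the fields $v_i$, $v_j$, $[v_i,v_j]$ are independent. Otherwise $v_i$ and $v_j$ would be tangent to a surface germ swept out by conics meeting a fixed general conic. Its Zariski closure would be a surface violating Lemma \ref{surfaces}(1).

Choose coordinates $(t,b)$ such that $v_1 = \partial_t$ and $b = (b_1,b_2,b_3)$ are coordinates on $\sK$, with $C = \{b=0\}$. Let $n_j(t,b)$ be the $b$-component of $v_j$. Then $\Gamma$ is traced out by the points $[n_j(t,0)]$ for $j \ge 2$. We have just seen that $n_j$ and $\partial_t n_j$ are independent, so $\Gamma$ is a curve.

Suppose that $\Gamma$ is a line for general $C$. Then the distribution
$$\sD_1 = \langle v_1, v_j, [v_1,v_j] \rangle$$
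does not depend on $j$, and $[v_1, \sD_1] \subset \sD_1$. All the conics through a general point are general in $\sK$, so the same holds for the analogous distributions $\sD_i$. The displayed formula gives $\sD_1 = \sD_j$ for every $j$. We obtain a single algebraic distribution of rank three on $X$. It is preserved by brackets with $v_1$ and $v_2$, hence with $[v_1,v_2]$, so it is integrable. This contradicts Lemma \ref{foliation}.
\end{proof}

\begin{lem} \label{pencil}
There are two independent sections of $H$ with multiplicity at least $4$ along $C$.
\end{lem}
\begin{proof}
Let $I_j \subset H^0(X,H)$ consist of the sections with multiplicity at least $j$ along $C$. Taking leading terms along $C$ gives injections
$$I_j/I_{j+1} \hookrightarrow H^0(\bP^1,\sO(2)) \otimes \Sym^j V^*.$$
For $j=0,1,2$ the targets have dimensions $3$, $9$, $18$. Hence $\dim I_3 \ge 21$, and it suffices to show that $\dim I_3/I_4 \le 19$.

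Let $s \in I_3$ have leading term $F(t,b)$, in the coordinates above. By Lemma \ref{mult}, $s$ vanishes on every free conic meeting $C$. So it vanishes on the smooth surface germ $\Sigma_j$ swept out by the integral curves of $v_j$ that meet $C$, for each $j \ge 2$. In particular
\begin{equation} \label{vanish}
F(t,n_j(t,0)) = 0.
\end{equation}

As $N \ge 3$, we have two germs $\Sigma_2$ and $\Sigma_3$, and they are distinct by Lemma \ref{surfaces}(1). For general $t_0$, they cut the slice $t=t_0$ in two distinct smooth curve germs. Apply Lemma \ref{double} to their union, with $n=k=3$ and $u=1$. It shows that $F(t_0,\cdot)$ lies in a subspace of $\Sym^3V^*$ of dimension $8$ which does not depend on $s$.

Requiring $F$ to vanish at two general points of $\bP^1$ therefore imposes at most $16$ conditions. A leading term satisfying them is the product of a fixed section of $\sO(2)$ and a constant cubic form on $V$. By (\ref{vanish}) this form vanishes on $\Gamma$. By Lemma \ref{gamma} such forms span a space of dimension at most $3$. Thus $\dim I_3/I_4 \le 16+3$.
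\end{proof}

\begin{prop} \label{conics}
We have $d \ne 2$.
\end{prop}
\begin{proof}
Let $s, s'$ be the sections of Lemma \ref{pencil}, and consider a surface $S_i$ in (\ref{cycle}). By Lemma \ref{surfaces}(1) it contains a unique conic $Q$ through a very general point. This conic meets $C$ at a general point of $C$, so it is free.

By uniqueness, $\epsilon_i$ is the number of points of $C'$ whose underlying conic is $Q$. These are the points of the normalization of $Q$ lying over $C$. Hence
$$\epsilon_i \le \sum_{z \in Q \cap C} \mult_z Q.$$
Lemma \ref{mult} now shows that $s$ and $s'$ have multiplicity at least $4 - 2/\epsilon_i$ along $Q$, and hence along $S_i$.

If some $\epsilon_i \ge 3$, both multiplicities along that $S_i$ are at least $4$. Then (\ref{bezout}) gives $225 \ge 16 \cdot 15 = 240$. Otherwise the multiplicities are at least $2$ when $\epsilon_i=1$, and at least $3$ when $\epsilon_i=2$. Then (\ref{bezout}) and Lemma \ref{sixty} give
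$$225 \ge 4\sum_i \epsilon_i \deg S_i \ge 240.$$
Both cases are impossible.
\end{proof}

\subsection{Cubics}

From now on, $\pi: U \to B$ and $f: U \to X$ again denote the family over a component of $\sK_x$, with $x$ general.

\begin{prop} \label{cubics}
We have $d \ne 3$.
\end{prop}
\begin{proof}
Suppose $d=3$, so that $B$ is a curve. By Lemma \ref{surfaces}(2) and Theorem \ref{vmrt}(2), $f$ is birational onto a surface $S$. By (\ref{bundle}), $\deg S = 9e$. Hence $5$ divides $e$.

We compute the genus of $B$, a special case of a formula in \cite{AC}. If a vector bundle $E$ on $U$ has degree $a$ on the fibers, Grothendieck--Riemann--Roch gives
$$\deg R\pi_*E(-\sigma) = \int_U \ch_2(E) + \frac{ae}{2}.$$
For $E = f^*T_X$ this is $-\frac{9e}{6} + \frac{3e}{2} = 0$, and for $E = T_\pi$ it is $e$. The higher direct images vanish, and $T_B = \pi_*f^*T_X(-\sigma)/\pi_*T_\pi(-\sigma)$. So $\deg T_B = -e$, and $e$ is even. Thus every component of $\sC_x$ has degree at least $10$.

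The curve $\sC_x$ is not contained in a plane, by the following argument of Hwang and Mok \cite{HM1}. Otherwise these planes define a distribution $\sD$ of rank three. At a general point $y \in S$, the tangent plane of $S$ is the positive part of $T_X$ along the cubic through $x$ and $y$. By Theorem \ref{vmrt}(4) it corresponds to a tangent line of $\sC_y$. So $S$ is tangent to $\sD$, and the bracket $\bigwedge^2 \sD_y \to T_yX/\sD_y$ vanishes on that tangent line. Varying $x$, we obtain the general tangent lines of $\sC_y$. These span $\bigwedge^2\sD_y$, because no component of $\sC_y$ is a line. Hence $\sD$ is integrable, contrary to Lemma \ref{foliation}.

It follows that at most $10$ independent quartic forms vanish on $\sC_x$. Indeed, if two components span different planes, every such form is divisible by the equations of both planes. Otherwise some component is nondegenerate. Its general plane section consists of at least $10$ points, no three collinear, and so imposes at least $2k+1$ conditions on forms of degree $k \le 4$. The component then imposes at least $1+3+5+7+9 = 25$ conditions on the $35$ quartic forms.

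Now filter $H^0(X,H)$ by the order of vanishing at $x$. Orders at most $3$ contribute at most $35$ dimensions. By Lemma \ref{mult}, a section of order $4$ vanishes on every member of $\sK_x$. Its initial form vanishes on $\sC_x$, so order $4$ contributes at most $10$. A section of order at least $5$ has multiplicity at least $2$ along $S$. Since $4 \deg S \ge 360$, (\ref{bezout}) shows that such sections contribute at most $1$. Hence $51 \le 46$, a contradiction.
\end{proof}

\subsection{Quartics}

Assume $d=4$, so that $B$ is a surface.

\begin{lem} \label{singular}
Infinitely many members of $B$ are singular curves.
\end{lem}
\begin{proof}
Let $W = U \times_B U$ and $h = (f,f): W \to X \times X$. The preimage of the diagonal $\Delta_X$ contains the diagonal $U \subset W$, which is a Cartier divisor. Let $Z$ be the residual scheme. Its points are the pairs $p \ne q$ in a fiber of $\pi$ with $f(p)=f(q)$, and the pairs $(p,p)$ at which the restriction of $f$ to the fiber is not an immersion.

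If the lemma is false, then $Z$ is finite. The residual intersection theorem \cite[Theorem 9.2]{Ful} then gives
\begin{equation} \label{residual}
\int_W h^*[\Delta_X] \ge \int_U c_3(f^*T_X - T_\pi).
\end{equation}

Since $H$ generates $H^*(X,\bQ)$, we have $[\Delta_X] = \frac{1}{225}\sum_{i=0}^4 H^i \times H^{4-i}$. By (\ref{bundle}), $\pi_*\xi^i = L^{i-1}$ for $i \ge 1$. So the terms with $i=1,2,3$ each pull back to $4^4e$, and the other two pull back to zero. The left side of (\ref{residual}) is $768e/225$.

Put $T = 2\xi - L$. Then $T^2 = L^2$, so $\xi^3 = \xi^2T = \xi T^2 = e$ and $T^3 = 2e$. By Proposition \ref{numerics}(3), the right side of (\ref{residual}) is
$$\int_U \Bigl( \tfrac29(4\xi)^3 - \tfrac23(4\xi)^2T + 4\xi T^2 - T^3 \Bigr) = \frac{50e}{9} = \frac{1250e}{225}.$$
Since $e>0$, this contradicts (\ref{residual}).
\end{proof}

\begin{prop} \label{quartics}
We have $d \ne 4$.
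\end{prop}
\begin{proof}
Consider the pairs $(C,z)$ where $C$ is a free member of $\sK$ and $z$ is a singular point of $C$. By Lemma \ref{singular}, a one-parameter family of such curves passes through a general point of $X$. So the pairs form a constructible set of dimension at least four. Its projection to $X$ either has a fiber of positive dimension or is dominant. Below we write $t_+ = \max(t,0)$.

Suppose first that a one-parameter family of free quartics is singular at a point $z$. It sweeps out a surface $S$. By Lemma \ref{mult}, a section of $mH$ of order $k$ at $z$ has multiplicity at least $u = (k-2m)_+$ along $S$. Its initial form therefore has multiplicity at least $u$ along an irreducible curve $Y \subset \bP(T_zX)$ in the tangent cone of $S$.

Choose a plane not containing $Y$, and a point of $Y$ in this plane. Filter the forms by their order of vanishing along the plane. The graded pieces consist of ternary forms with multiplicity at least $u$ at the chosen point. Thus
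$$\dim G_m^k \le \sum_{j=u}^k \left( \binom{j+2}{2} - \binom{u+1}{2} \right) = \frac{k^3 - 3ku^2 + 2u^3}{6} + O(m^2)$$
for $k \le 4m$. We may therefore take $\varphi(t) = t^3$ on $[0,2]$ and $\varphi(t) = 12t-16$ on $[2,4]$. Then $4\int_0^4\varphi = 176$ and $\varphi(4) = 32$. Lemma \ref{surfaces}(3) supplies the divisor required in Lemma \ref{volume}, and we get
$$H^4 \le 176 + 32 < 225.$$

Suppose now that the general point $z=x$ is a singular point of a free quartic $C$. If $\mult_x C = 2$, a section of $mH$ of order $k \le 4m$ has multiplicity at least $u = (k-2m)_+$ along $C$, and $k \ge 2u$. By Lemma \ref{double} we may take
$$\varphi(t) = t^3 - 2(t-2)_+^3.$$
If $\mult_x C \ge 3$, the multiplicity along $C$ is at least $k - \frac43m$, and the initial form has at least this multiplicity at a tangent direction of $C$. The same $\varphi$ works, since $(t-\frac43)_+^3 \ge 2(t-2)_+^3$ on $[0,4]$. Here $4\int_0^4\varphi = 224$ and $\varphi(4) = 48$.

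By (\ref{bundle}), $f_*[U]$ is a divisor with $H^3 \cdot f_*[U] = 64e$. Since $\Pic X = \bZ H$, the number $e$ is divisible by $225$. The tangent cone at $x$ of the prime divisor $D = f(U)$ contains $\tau(B)$, so $\mu \ge e \ge 225$. If $\mu = 4\delta+1$, this gives $\delta \ge 56$. In either alternative of Lemma \ref{volume} we obtain
$$H^4 \le 224 + \frac{48}{56} < 225.$$
Both cases contradict Proposition \ref{numerics}(1).
\end{proof}


\section{Application: K\"ahler Fourfolds}

\begin{cor} \label{kahler}
A compact K\"ahler fourfold with the Betti numbers of $\bP^4$ either is isomorphic to $\bP^4$ or has ample canonical bundle. In particular, it is $\bP^4$ if it is uniruled.
\end{cor}
\begin{proof}
The real cohomology is spanned by the powers of a K\"ahler class. So the manifold is projective and has the Hodge numbers of $\bP^4$. By (\ref{rr}) below, $c_1c_3 = 50$. Thus $c_1$ is not torsion, and one of $K$ and $-K$ is ample. If $-K$ is ample, apply Theorem \ref{intro_main}.
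\end{proof}

For example, a smooth projective fourfold paved by five affine cells is rational and has the Betti numbers of $\bP^4$, so it is $\bP^4$.

\begin{rem}
A fourfold with a full exceptional collection of length five has the Betti numbers of $\bP^4$. Theorem \ref{intro_main} therefore contains the result of \cite[Theorem 1.1(3)]{GKMS} that $\bP^4$ is the only Fano fourfold with such a collection.
\end{rem}


\appendix
\section{Chern Number Computations}

We prove Proposition \ref{numerics}. The computation is due to Wilson \cite{Wi}, and we shorten it with two later results. Hwang \cite{Hw} proved that a Fano fourfold of Picard number one has $c_1^4 \le 625$, with equality only for $\bP^4$. By Floris \cite[Theorem 1.2]{Fl}, a smooth Fano fourfold has $h^0(-K) \ge 2$.

On any smooth projective fourfold, Riemann--Roch gives
\begin{equation} \label{rr}
\begin{aligned}
12\chi(\Omega^1) &= 48\chi(\sO) - c_1c_3 - 2c_4, \\
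720\chi(\sO) &= -c_1^4 + 4c_1^2c_2 + 3c_2^2 + c_1c_3 - c_4.
\end{aligned}
\end{equation}
With the Hodge numbers of $\bP^4$ we have $\chi(\sO) = 1$, $\chi(\Omega^1) = -1$ and $c_4 = 5$. Hence $c_1c_3 = 50$.

Let $g$ generate $H^4(X,\bZ)$ modulo torsion. By Poincar\'e duality $g^2=1$. Write $c_1^2 = ag$ and $c_2 = bg$, with the sign of $g$ chosen so that $a>0$. The second equation of (\ref{rr}) becomes $3b^2 + 4ab - a^2 = 675$, that is,
$$(3b+2a)^2 = 7a^2 + 2025.$$
Since $7$ is not a square modulo $5$, the integer $a$ is divisible by $5$. By Hwang's theorem $a < 25$. The remaining values are:
\begin{center}
\begin{tabular}{l|llll}
$a$ & $5$ & $10$ & $15$ & $20$ \\
\hline
$(7a^2+2025)/25$ & $88$ & $109$ & $144$ & $193$
\end{tabular}
\end{center}
Only $144$ is a square. So $a=15$, and $b=10$ or $b=-30$. By Kodaira vanishing,
$$h^0(-K_X) = 1 + \frac{2a^2+ab}{12},$$
which is $51$ if $b=10$ and $1$ if $b=-30$. Hence $b=10$.

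Finally, $\Pic X = H^2(X,\bZ)$ is free of rank one. No fourth power other than $1$ divides $225$, so $H$ generates it. The formulas for $c_2$, $c_3$ and $\ch_2$ follow from $c_1^2c_2 = 150$ and $c_1c_3 = 50$.


\end{document}
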